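# Simple flops of infinite type are not derived equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac–Moody groups give rise to simple flops between ind-varieties, each resolved by one blow-up of finite codimension on either side. For all rank two groups of infinite type, and for all affine groups of type $A$, we prove that each side is determined by its derived category. Hence the Bondal–Orlov flop conjecture fails for these flops. In rank two it holds exactly when the Weyl group is finite, and in the non-symmetric infinite types the two derived categories are not even abstractly equivalent.

## 1. Introduction

### 1.1. Background

Let $X_+\xrightarrow{f_+}Y\xleftarrow{f_-}X_-$ be a flop, and write $\mathcal D(X)$ for the bounded derived category of coherent sheaves. The following prediction is due to Bondal and Orlov [BO95]. We use the formulation of [DHKR].

**Conjecture 1.1.** If $X_\pm$ are smooth varieties, there is an exact equivalence $\Phi\colon\mathcal D(X_+)\to\mathcal D(X_-)$ with $Rf_{+*}\simeq Rf_{-*}\circ\Phi$.

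Bridgeland proved this for threefolds [Bri]. Kawamata's DK conjecture [Kaw] extends the prediction to K-equivalences and K-inequalities. Its inequality part was recently disproved in [ZZ].

### 1.2. Simple flops

A flop is *simple* if one smooth blow-up on each side resolves it. Kanemitsu [Kan] showed that simple flops are governed by *roofs*, which are Fano manifolds with two $\mathbb P^{r-1}$-bundle structures. Donovan, Hara, Kapustka and Rampazzo [DHKR] proved Conjecture 1.1 for the local model attached to $\mathrm{Fl}(2,3;5)$. Rampazzo and Zhang [RZ] then classified roofs and proved derived equivalence for simple K-equivalences up to dimension fifteen.

These proofs treat one type of roof at a time. Yet the common blow-up and its two Orlov decompositions have the same shape for every roof. It is natural to ask whether this shape alone forces a derived equivalence. We show that it does not.

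### 1.3. Simple flops of Kac–Moody type

The construction of local simple flops from homogeneous roofs also applies to Kac–Moody groups (§3). We study two families.

- **Type $I(a,b)$** comes from the generalized Cartan matrix $\begin{pmatrix}2&-a\\-b&2\end{pmatrix}$. The centres have codimension $r=2$.
- **Type $\widetilde A_{r-1}$**, for $r\ge3$, comes from two adjacent nodes of the affine diagram. The centres are affine Grassmannians of $\mathrm{SL}_r$, of codimension $r$. The roof is the elementary Hecke correspondence.

We say that the flop has *infinite type* if its type is $I(a,b)$ with $ab\ge4$, or $\widetilde A_{r-1}$. Then $X_\pm$ are ind-varieties, and $\mathcal D(X_\pm)$ consists of bounded coherent complexes on finite-dimensional closed subschemes.

**Theorem 1.2.** *Let $X$ be either side of a flop of infinite type, and let $X'$ be any ind-variety. For every equivalence $\Phi\colon\mathcal D(X')\to\mathcal D(X)$, there are an isomorphism $\varphi\colon X'\to X$ and an integer $n$ such that $\Phi(\mathcal O_x)\simeq\mathcal O_{\varphi(x)}[n]$ for all $x\in X'$.*

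No Fourier–Mukai kernel or dg lift of $\Phi$ is assumed.

**Corollary 1.3.** *Consider a flop of infinite type, with common open subset $U$.*

1. *No equivalence $\Phi\colon\mathcal D(X_+)\to\mathcal D(X_-)$ satisfies $Rf_{+*}\simeq Rf_{-*}\circ\Phi$. None satisfies $\Phi(\mathcal O_u)\simeq\mathcal O_u$ for all $u\in U$.*
2. *In type $I(a,b)$ with $a\ne b$, the categories $\mathcal D(X_+)$ and $\mathcal D(X_-)$ are not equivalent.*

This completes the picture for rank two groups.

| $ab$ | Flop | Equivalence fixing the points of $U$ |
|---|---|---|
| $0$ | Atiyah | exists [BO95] |
| $1$ | Mukai | exists [Kaw, Nam] |
| $2$ | Abuaf | exists [Seg] |
| $3$ | Abuaf–Ueda | exists [Ued]; see also [DHKR, Table 1] |
| $\ge4$ | infinite type | does not exist |

**Remark 1.4.** These results do not decide Conjecture 1.1 for finite-dimensional varieties. Our examples are vector bundles over homogeneous ind-varieties. In the affine cases, including $I(1,4)$, they are formally smooth (cf. [PR]), but the Schubert varieties exhausting their bases are singular. The examples show that any proof of the conjecture, even for codimension two centres, must use finite-dimensionality.

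### 1.4. Strategy

The reconstruction theorem of Bondal and Orlov [BO01] detects points by the Serre functor, which cannot distinguish the two sides of a flop. We use the group action instead.

First, the group permutes the objects $\Phi(\mathcal O_x)$ up to shift. This is modelled on Rouquier's theorem on the identity component of the autoequivalence group [Rou]. Second, in infinite type, every finite-dimensional subvariety of the centre meets one of its translates in a finite nonempty set. Third, two objects whose supports meet in this way are never orthogonal. Together, these facts force $\Phi(\mathcal O_x)$ to be supported at one point.

**Structure of the paper.** §2 collects facts on derived categories of ind-varieties. §3 constructs the flops. §4 proves the statement on translates, and §5 treats the action on point objects. §6 proves the main results, and §7 compares them with the finite-dimensional theory.

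**Notation and Convention.** We work over $\mathbb C$. Points are closed points. Equivalences are exact and $\mathbb C$-linear. We put $\operatorname{Hom}^\bullet(E,E')=\bigoplus_j\operatorname{Hom}(E,E'[j])$.

## 2. Derived categories of ind-varieties

An *ind-variety* $X=\bigcup X_m$ is a sequence of closed embeddings of reduced quasi-projective schemes, called its *levels*. We set
$$\mathcal D(X)=\varinjlim_m \mathrm D^b(\operatorname{coh}X_m),$$
where the transition functors are pushforwards. Objects and exact triangles come from some level, and morphism spaces are direct limits.

The transition functors are t-exact and conservative. Thus cohomology sheaves and supports are well defined, and there is a standard t-structure with heart $\operatorname{coh}X=\bigcup\operatorname{coh}X_m$. For $x\in\operatorname{Supp}E$, put
$$s_E(x)=\max\{i:\mathcal H^i(E)_x\ne0\},\qquad \delta_E(x)=\min\{i:H^i_{\mathfrak m_x}(E_x)\ne0\}.$$
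Both numbers are finite and independent of the level.

**Lemma 2.1.** *Let $E,E'\in\mathcal D(X)$ and $\Sigma=\operatorname{Supp}E\cap\operatorname{Supp}E'$.*

1. *If $\Sigma$ is empty, then $\operatorname{Hom}^\bullet(E,E')=0$.*
2. *If $\Sigma$ is finite and nonempty, then $\operatorname{Hom}^\bullet(E,E')\ne0$. Its lowest nonzero degree is $\min_{z\in\Sigma}\big(\delta_{E'}(z)-s_E(z)\big)$.*

*In particular, $x\in\operatorname{Supp}E$ if and only if $\operatorname{Hom}^\bullet(E,\mathcal O_x)\ne0$.*

*Proof.* On each sufficiently large level, $R\mathcal Hom(E,E')$ is bounded below and has coherent cohomology supported on $\Sigma$. This gives (1). For finite $\Sigma$, it also gives
$$\operatorname{RHom}_{X_m}(E,E')=\bigoplus_{z\in\Sigma}\operatorname{RHom}_{\mathcal O_{X_m,z}}(E_z,E'_z),$$
compatibly with increasing $m$.

Fix $z$, and write $(A,\mathfrak m)$ for its local ring, $s=s_E(z)$ and $\delta=\delta_{E'}(z)$. The summand at $z$ has $\mathfrak m$-torsion cohomology, so it is unchanged by $R\Gamma_{\mathfrak m}$. Since $E_z$ has a bounded above resolution by finite free modules, the summand is therefore
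$$\operatorname{RHom}_A(E_z,R\Gamma_{\mathfrak m}E'_z).$$
This complex has no cohomology below degree $\delta-s$. In that degree its cohomology is
$$\operatorname{Hom}_A\big(H^s(E_z),H^\delta_{\mathfrak m}(E'_z)\big).$$
The first module surjects onto the residue field, and the second contains a copy of it. So this group is nonzero. Increasing $m$ replaces $A$ by a ring surjecting onto $A$, which leaves the group unchanged. It therefore survives in the limit. ∎

We call $E$ *point-like* if $\operatorname{End}(E)=\mathbb C$ and $\operatorname{Hom}(E,E[j])=0$ for $j<0$. Skyscraper sheaves are point-like, and equivalences preserve this property.

**Lemma 2.2.** *The support of a point-like object $E$ is connected, and every regular function on $X$ is constant on it. If the support has an isolated point $x$, then $E$ is a shift of $\mathcal O_x$.*

*Proof.* A disconnected support would split $E$ as a direct sum. A regular function acts on $E$ by a scalar, so it is constant on the support.

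If $x$ is isolated, then $\operatorname{Supp}E=\{x\}$, and $\delta_E(x)$ is the lowest degree in which $E$ has cohomology. Lemma 2.1 gives $\delta_E(x)\ge s_E(x)$. Hence $E$ is a shift of a module $M$ of finite length. Choose a composition $M\twoheadrightarrow\mathcal O_x\hookrightarrow M$. It is nonzero, hence invertible, so $M\simeq\mathcal O_x$. ∎

**Proposition 2.3.** *Suppose that the levels of $X$ are connected. Let $\Phi\colon\mathcal D(X')\to\mathcal D(X)$ be an equivalence such that $\Phi(\mathcal O_x)\simeq\mathcal O_{\varphi(x)}[n(x)]$ for every $x\in X'$. Then $n$ is constant and $\varphi$ is an isomorphism of ind-varieties.*

*Proof.* The map $\varphi$ is injective because distinct skyscraper sheaves are orthogonal. If $y\in X$ and $x\in\operatorname{Supp}\Phi^{-1}(\mathcal O_y)$, then $\varphi(x)=y$ by Lemma 2.1. So $\varphi$ is bijective. The same lemma gives
$$\operatorname{Supp}\Phi(E)=\varphi(\operatorname{Supp}E),\qquad s_{\Phi(E)}(\varphi(x))=s_E(x)-n(x).\tag{2.1}$$

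Every closed subset of a level is a support. Thus $Z'=\varphi^{-1}(X_m)$ is closed in a level of $X'$, and $\varphi\colon Z'\to X_m$ is a homeomorphism. Apply (2.1) to $\mathcal O_{Z'}$ and to $\Phi^{-1}(\mathcal O_{X_m})$. As the functions $s_E$ are upper semicontinuous, both $-n$ and $n$ are upper semicontinuous on $Z'$. Hence $n$ is constant, and after a shift we may assume $n=0$.

By (2.1), both $\Phi$ and $\Phi^{-1}$ now preserve $\mathcal D^{\le0}$. So $\Phi$ restricts to an equivalence $\operatorname{coh}X'\simeq\operatorname{coh}X$.

For a coherent sheaf $M$, let $\langle M\rangle$ be the category of subquotients of finite direct sums of copies of $M$. We claim that $\langle M\rangle=\operatorname{coh}Z$, where $Z$ is the scheme-theoretic support of $M$.

Choose a very ample $\mathcal O(1)$ on $Z$. For $k\ge0$, the sheaf $M(k)$ is a quotient of some $M^{\oplus N}$. A surjection $\mathcal O_Z(-k)^{\oplus N'}\to M$ gives an embedding $\mathcal O_Z\hookrightarrow M(k)^{\oplus N'}$, so $\mathcal O_Z\in\langle M\rangle$. Each $\mathcal O_Z(-k)$ embeds in a trivial bundle, and every coherent sheaf on $Z$ is a quotient of a sum of such twists. This proves the claim.

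It follows that $\Phi$ identifies $\operatorname{coh}X'_m$ with $\operatorname{coh}Z$ for a closed subscheme $Z$ of a level of $X$. By Gabriel's theorem [Gab], a $\mathbb C$-linear equivalence between the categories of coherent sheaves on two schemes of finite type induces an isomorphism of those schemes. On points, this isomorphism is the bijection on simple objects. Thus $\varphi|_{X'_m}$ is a morphism for every $m$. The same argument applies to $\varphi^{-1}$. ∎

## 3. Geometry of the flop

### 3.1. The roofs

We refer to [Kum, Chapters VI–VII] for Kac–Moody groups and their flag varieties. Let $G$ be the group of one of the types in §1.3, with marked simple roots $\alpha_\pm$ and corresponding fundamental weights $\varpi_\pm$. Let $P_\pm$ be the maximal parabolic subgroup whose Levi factor omits $\alpha_\pm$. Put
$$F_\pm=G/P_\pm,\qquad W=G/(P_+\cap P_-)\subset F_+\times F_-,$$
and write $p_\pm\colon W\to F_\pm$ for the projections. The levels of these ind-varieties are finite unions of Schubert varieties. They are connected and projective.

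Let $V$ be the irreducible representation of highest weight $\lambda=\varpi_++\varpi_-$. Then $W$ embeds in the projective space of lines in $V$, with
$$L:=\mathcal O(1)|_W=p_+^*H_+\otimes p_-^*H_-,$$
where $H_\pm$ are the fundamental ample line bundles.

Deleting one marked node leaves a diagram of type $A_{r-1}$, with the other marked node at an end. Hence $p_\pm$ are $\mathbb P^{r-1}$-bundles with linearly embedded fibres. For $x\in F_\pm$, let $V_x\subset V$ be the $r$-dimensional subspace corresponding to $p_\pm^{-1}(x)$. These subspaces form a vector bundle $N_\pm$ on $F_\pm$.

### 3.2. The contractions and the common blow-up

Let $Y\subset V$ be the affine cone over $W$, and define
$$X_\pm=\operatorname{Tot}(N_\pm)=\{(x,v):v\in V_x\},\qquad f_\pm(x,v)=v\in Y.$$
The morphism $f_\pm$ contracts the zero section $F_\pm$ and is an isomorphism over $U=Y\setminus\{0\}$. We have
$$\operatorname{Bl}_{F_+}X_+=\operatorname{Tot}_W(L^{-1})=\operatorname{Bl}_{F_-}X_-,$$
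and both blow-ups have relative canonical divisor $(r-1)W$. Since $L$ is trivial on $U$, the $f_+$-ample bundle $H_+$ transforms into $H_-^{-1}$. This is the flop of the given type. For $I(a,b)$ with $ab\le3$, it is the usual local model.

**Lemma 3.1.**

1. *There is no isomorphism $X_+\to X_-$ which is the identity on $U$.*
2. *In type $I(a,b)$, if $X_+\simeq X_-$, then $a=b$.*

*Proof.* (1) Choose $x\in F_+$ and independent vectors $v,v'\in V_x$. The closures of $\mathbb C^*v$ and $\mathbb C^*v'$ in $X_+$ meet at $x$. Their closures in $X_-$ are disjoint, because $p_-[v]\ne p_-[v']$.

(2) The zero section is the union of the complete curves, so an isomorphism $\varphi$ takes $F_+$ onto $F_-$. On every level, the conormal sheaf of the zero section is $N_\pm^\vee$. Thus $\varphi$ and $\varphi^{-1}$ induce mutually inverse maps between $\varphi^*N_-^\vee$ and $N_+^\vee$.

Over the base point, $N_+$ has weights $\lambda$ and $\lambda-\alpha_-$. So the degree of $\det N_+^\vee$ on the Schubert curve is
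$$\langle2\lambda-\alpha_-,\alpha_+^\vee\rangle=2+a.$$
This curve generates $H_2(F_+,\mathbb Z)$. Hence $2+a$ is the least degree of $\det N_+^\vee$ on a curve in $F_+$. On $F_-$ the corresponding number is $2+b$. ∎

### 3.3. The group action

Let $G^\circ\subset G$ be the subgroup generated by the root subgroups of the simple roots and their negatives. Each of these copies of $\mathbb G_a$ lies in a minimal parabolic subgroup. It therefore preserves a cofinal family of levels of $X_\pm$ and acts algebraically on them.

The group $G^\circ$ contains representatives of the Weyl group and all real root subgroups. Each Bruhat cell is swept out from its torus-fixed point by finitely many positive real root subgroups. It follows that $G^\circ$ is transitive on $F_\pm$ and has the same orbits as $G$ on $F_\pm\times F_\pm$.

## 4. Translates of subvarieties

The next proposition is the only place where infinite type is used. It fails in finite type, as one sees by taking $S=F$.

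**Proposition 4.1.** *Assume that the flop has infinite type, and let $F=F_\pm$. For every nonempty subset $S$ of a level of $F$, there is $g\in G^\circ$ such that $S\cap gS$ is finite and nonempty.*

*Proof.* Fix $c\in S$.

*Type $I(a,b)$.* The graph with vertex set $F_+\sqcup F_-$ and edge set $W$ is the building of $G$. It is a tree, because the Weyl group is infinite dihedral. A level of $F$ contains finitely many Bruhat cells, so it is bounded in this tree.

Choose $y\in S$ at maximal distance $d$ from $c$. If $d=0$, take $g=1$. Otherwise, note that the stabilizer of $y$ in $G^\circ$ acts transitively on the projective line of edges at $y$. Choose $g$ in this stabilizer moving the first edge of the path from $y$ to $c$.

Then $c$ and $gc$ are at distance $2d$, with midpoint $y$. The balls of radius $d$ around $c$ and $gc$ meet only in $y$. They contain $S$ and $gS$ respectively, so $S\cap gS=\{y\}$.

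*Type $\widetilde A_{r-1}$.* Here $F$ is the affine Grassmannian of $\mathrm{SL}_r$. The orbit of a pair $(x,y)$ is recorded by a dominant coweight $\operatorname{inv}(x,y)$. We have $\operatorname{inv}(y,x)=\operatorname{inv}(x,y)^*$, where $\nu^*=-w_0\nu$.

The convolution of the Schubert varieties for $\nu$ and $\nu'$ maps onto the Schubert variety for $\nu+\nu'$, isomorphically over its open orbit (see [MV, §4]). We use this in the following form.

- (i) $\operatorname{inv}(x,z)\le\operatorname{inv}(x,y)+\operatorname{inv}(y,z)$ in the dominance order.
- (ii) If $\operatorname{inv}(x,z)=\nu+\nu'$, there is a unique $y$ with $\operatorname{inv}(x,y)=\nu$ and $\operatorname{inv}(y,z)=\nu'$.

Let $h(\nu)=\langle2\rho,\nu\rangle$, where $2\rho$ is the sum of the positive roots of $\mathrm{SL}_r$. This function is strictly increasing for dominance, and $h(\nu^*)=h(\nu)$.

The set $M=\{\operatorname{inv}(c,z):z\in S\}$ is finite. Choose $y\in S$ such that $\mu=\operatorname{inv}(c,y)$ maximizes $h$ on $M$. By translating the triple $(t^0,t^\mu,t^{\mu+\mu^*})$, we find $c'\in F$ with
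$$\operatorname{inv}(y,c')=\mu^*,\qquad\operatorname{inv}(c,c')=\mu+\mu^*.$$
Since $\operatorname{inv}(c',y)=\mu$, some $g\in G^\circ$ takes $(c,y)$ to $(c',y)$. In particular, $y\in S\cap gS$.

Let $z\in S\cap gS$. Both $\nu=\operatorname{inv}(c,z)$ and $\nu'=\operatorname{inv}(c',z)$ belong to $M$. By (i),
$$\mu+\mu^*\le\nu+(\nu')^*.$$
The maximality of $h(\mu)$ forces equality. By (ii), the pair $(\nu,\nu')$ determines $z$. Thus $S\cap gS$ is finite. ∎

## 5. One-parameter groups and point objects

For smooth projective varieties, the next statement follows from Rouquier's theorem [Rou]. We give a direct proof. It encodes a family of objects by a pencil of morphisms, which any equivalence can transport.

**Proposition 5.1.** *Let $\mathbb G_a=\{g_t\}$ act algebraically on an ind-variety $X$, preserving a cofinal family of levels. Let $\Phi\colon\mathcal D(X')\to\mathcal D(X)$ be an equivalence. Then $\Psi_t=\Phi^{-1}g_{t*}\Phi$ takes every skyscraper sheaf to a shifted skyscraper sheaf, for all $t\in\mathbb C$.*

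*Proof.* Fix $x\in X'$, and represent $E=\Phi(\mathcal O_x)$ on an invariant level $Z$.

*Step 1: the objects $\Psi_t(\mathcal O_x)$ form a family.* The action gives a bounded coherent complex on $Z\times\mathbb A^1$ with derived fibres $g_{t*}E$. Bounded coherent complexes extend from open subschemes of Noetherian schemes, so choose an extension $\mathcal E$ to $Z\times\mathbb P^1$. Put
$$A=R\mathrm{pr}_{Z*}\,\mathcal E(-1),\qquad B=R\mathrm{pr}_{Z*}\,\mathcal E.$$
The homogeneous coordinates of $\mathbb P^1$ give morphisms $u,v\colon A\to B$. The resolution of the point $t\in\mathbb A^1\subset\mathbb P^1$ shows that
$$\operatorname{Cone}(v-tu)\simeq g_{t*}E.$$

Apply $\Phi^{-1}$, and represent the resulting morphisms $u',v'\colon A'\to B'$ on one level $Z'$ of $X'$. With $\tau$ the coordinate of $\mathbb A^1$, define
$$\mathcal K=\operatorname{Cone}\big(v'-\tau u'\colon A'\boxtimes\mathcal O_{\mathbb A^1}\to B'\boxtimes\mathcal O_{\mathbb A^1}\big).$$
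Since $\Phi^{-1}$ is exact and linear, the derived fibre $\mathcal K_t$ is isomorphic to $\Psi_t(\mathcal O_x)$ in $\mathcal D(X')$.

*Step 2: the claim for all but finitely many $t$.* Let $\Sigma=\operatorname{Supp}\mathcal K$. By Nakayama's lemma, its fibre $\Sigma_t$ is $\operatorname{Supp}\mathcal K_t$. In particular, $\Sigma_0=\{x\}$.

Suppose that $(x,0)$ were isolated in $\Sigma$. Then the stalk of $\mathcal K$ there would have cohomology of finite length. The cone of $\tau$ on this stalk would have alternating sum of lengths zero. This contradicts $\mathcal K_0\simeq\mathcal O_x$.

Hence some irreducible component of $\Sigma$ through $(x,0)$ dominates $\mathbb A^1$. The quasi-finite locus of $\Sigma\to\mathbb A^1$ is open and contains $(x,0)$, so its image is cofinite. For $t$ in this image, the support of the point-like object $\Psi_t(\mathcal O_x)$ has an isolated point. By Lemma 2.2, this object is a shifted skyscraper sheaf.

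*Step 3: the claim for every $t$.* Choose $x_0\in\operatorname{Supp}\Psi_t(\mathcal O_x)$. Step 2 applies to both $x$ and $x_0$. So there is $s\in\mathbb C$ such that $\Psi_{s+t}(\mathcal O_x)$ and $\Psi_s(\mathcal O_{x_0})$ are shifted skyscraper sheaves. By Lemma 2.1,
$$\operatorname{Hom}^\bullet\big(\Psi_{s+t}(\mathcal O_x),\Psi_s(\mathcal O_{x_0})\big)\simeq\operatorname{Hom}^\bullet\big(\Psi_t(\mathcal O_x),\mathcal O_{x_0}\big)\ne0.$$
They therefore agree up to shift. Applying $\Psi_{-s}$ shows that $\Psi_t(\mathcal O_x)$ is a shift of $\mathcal O_{x_0}$. ∎

## 6. Conclusions

### 6.1. Reconstruction

*Proof of Theorem 1.2.* Write $f\colon X\to Y$ for the contraction and $F$ for the zero section. Fix $x\in X'$, and put $E=\Phi(\mathcal O_x)$ and $S=\operatorname{Supp}E$.

Linear forms on $V$ give regular functions on $X$. By Lemma 2.2, the set $S$ lies in one fibre of $f$. Thus either $S$ is a point of $U$, or $S\subset F$.

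In the second case, Proposition 4.1 gives $g\in G^\circ$ with $S\cap gS$ finite and nonempty. By Lemma 2.1,
$$\operatorname{Hom}^\bullet(E,g_*E)\ne0.$$
Write $g$ as a product of elements of the root subgroups generating $G^\circ$. Repeated use of Proposition 5.1 gives $g_*E\simeq\Phi(\mathcal O_{x'})[k]$ for some $x'\in X'$ and $k\in\mathbb Z$. Hence $\operatorname{Hom}^\bullet(\mathcal O_x,\mathcal O_{x'})\ne0$, so $x'=x$. It follows that $gS=S$, and therefore $S=S\cap gS$ is finite.

In both cases, Lemma 2.2 shows that $E$ is a shifted skyscraper sheaf. Proposition 2.3 completes the proof. ∎

### 6.2. Failure of derived equivalence

*Proof of Corollary 1.3.* Let $\Phi\colon\mathcal D(X_+)\to\mathcal D(X_-)$ be an equivalence, and let $\varphi$ be the isomorphism given by Theorem 1.2. Evaluating either condition in (1) on skyscraper sheaves shows that $\varphi$ is the identity on $U$. This contradicts Lemma 3.1(1). Part (2) follows from Lemma 3.1(2). ∎

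**Remark 6.1.** Taking $X'=X$ in Theorem 1.2 shows that every autoequivalence of $\mathcal D(X)$ preserves skyscraper sheaves up to shift. Thus the flop–flop twists familiar from finite type also have no counterpart here.

## 7. Comparison with finite-dimensional roofs

Let $k_\pm$ be the degree of the relative canonical bundle of $p_\pm$ on a line in a fibre of $p_\mp$. Every finite-dimensional roof satisfies
$$k_+k_-<r^2$$
by [RZ, Lemma 2.4]. For $r=2$, this expresses the finiteness of a reflection group [OSWW].

The relative Euler sequence gives $p_\pm^*\det N_\pm^\vee\simeq L^r\otimes\omega_{W/F_\pm}$. Summing weights as in Lemma 3.1, we find $(k_+,k_-)=(a,b)$ in type $I(a,b)$, and $k_+=k_-=r$ in type $\widetilde A_{r-1}$. Within our two families, an equivalence fixing the points of $U$ therefore exists exactly when $k_+k_-<r^2$.

This inequality enters [RZ] as a step in the classification of roofs. Corollary 1.3 shows that derived equivalence can fail as soon as it becomes an equality.
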